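# Local-dimension dependent thresholds for genuine multipartite entanglement

Claude

*Autonomous unpublished manuscript*

### Abstract

A mixed state of $k$ quantum systems is genuinely multipartite entangled if it is not a mixture of states that each factor across some cut. Typical states are known to have this property when the local dimension $d$ is large. In this paper we decide the question for every fixed $d$, including qubits, as $k\to\infty$. Let $\rho$ have Haar-random eigenvectors and eigenvalues $O(d^{-k})$, and set $F=d^{-k}(\operatorname{tr}\sqrt\rho)^2$. We prove that genuine multipartite entanglement has a sharp threshold at $F=1-1/d$. More generally, the entanglement depth drops to $k-r$ at $F=1-d^{-r}$. This gives the exact thresholds for random induced states. It also shows that almost all states of many qubits or qutrits are biseparable, while for $d\ge4$ almost all are genuinely multipartite entangled. The threshold comes from a null-space and Gaussian width analysis of the kind used in block-sparse compressed sensing.

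## 1 Introduction

The question of how common entanglement is goes back to [24]. The usual model is a *random induced state*: a uniformly random pure state on $\mathbb C^n\otimes\mathbb C^s$ with the second factor traced out. For $s=n$ this is the uniform (Hilbert–Schmidt) distribution on all states [25]. For two large parties, separability in this model was studied in [12], and a sharp threshold was established in [2]. For many parties, the fully separable states have tiny volume [1, 23].

Failing to be fully separable is a weak property, since one entangled pair is enough. The standard strong notion is *genuine multipartite entanglement* (GME), see [10]. It excludes all mixtures of states that factor across a cut, even if the cut changes from term to term. States without GME are called *biseparable*.

For $k$ parties of dimension $d$, so that $n=d^k$, the closest earlier results are the following.

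- Lancien, Gühne, Sengupta and Huber [14] showed that the volume radius of the biseparable states is $O(d^{-1/2})$ times that of all states. Hence GME is typical once $d$ exceeds a large constant.
- A generic subspace of dimension at most $(d-1)(d^{k-1}-1)$ contains no vector that factors across a cut [8, 18]. Hence induced states have GME for $s$ up to about $(1-1/d)n$.
- In the other direction one can use separability across a single cut, as in [2]. This cannot reach $s=n$. Even the cut that isolates one party carries entanglement when $s/n<2+2\sqrt{1-d^{-2}}$ [4].

To the best of our knowledge, the GME threshold was not known for any fixed $d$, nor was it known whether a uniformly random state of many qubits has GME. We answer both questions.

Our starting point is Stojnic's analysis of block-sparse recovery [22], which builds on [9, 21]. There, success is expressed as a random null-space missing a set defined by block norms. The Gaussian width of that set is bounded by Lagrange duality, and Gordon's escape through a mesh theorem gives a threshold. Here the null-spaces consist of vectors that factor across a cut, and the blocks are groups of eigenvectors of the state. The width calculation then gives a sufficient condition for GME. Most of our work goes into the converse: as soon as that condition fails, the state has an exact biseparable decomposition.

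## 2 Biseparable states and entanglement depth

Let $\mathcal H=(\mathbb C^d)^{\otimes k}$ and $n=d^k$. A state is a positive semidefinite operator of trace one. It is *$m$-separable* if it is a mixture of pure states, each a product over some partition of the parties into $m$ nonempty parts. Its *entanglement depth* is the least $\ell$ for which it is a mixture of pure states, each a product over parts of size at most $\ell$. Thus biseparable means 2-separable, and GME means depth $k$.

Fix $r\ge1$. Let $\mathcal S_r$ be the convex hull of the pure states $x_1\otimes\cdots\otimes x_r\otimes y$, where $x_1,\dots,x_r$ belong to any $r$ single parties. Let $\mathcal T_r$ be the convex hull of the pure states that factor across some cut with at least $r$ parties on each side. For $k\ge3r$,

$$\mathcal S_r\subseteq\{(r+1)\text{-separable}\}\subseteq\{\text{depth}\le k-r\}\subseteq\mathcal T_r. \tag{1}$$

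For the last inclusion, cut off the largest part if its size is at least $r$. Otherwise collect parts until their total size first reaches $r$.

We consider states

$$\rho=U\operatorname{diag}(\lambda_1,\dots,\lambda_n)U^*,\qquad \Lambda/n\ge\lambda_1\ge\dots\ge\lambda_n\ge0, \tag{2}$$

where $U$ is a Haar unitary and the spectrum is deterministic. Throughout, $d\ge2$, $r\ge 1$ and $\Lambda\ge1$ are fixed and $k\to\infty$. We set

$$t=d^{-r},\qquad \alpha=1-t,\qquad F(\rho)=\frac{(\operatorname{tr}\sqrt\rho)^2}{n}. \tag{3}$$

The number $F(\rho)$ is the fidelity of $\rho$ with the maximally mixed state. An event has *overwhelming probability* if its probability is at least $1-e^{-\gamma n}$ for some $\gamma>0$ and all large $k$.

Theorems 4 and 5 below show that, for every $\epsilon>0$ and with overwhelming probability,

$$F(\rho)\le\alpha-\epsilon\ \Longrightarrow\ \rho\notin\mathcal T_r,\qquad\quad F(\rho)\ge\alpha+\epsilon\ \Longrightarrow\ \rho\in\mathcal S_r .$$

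So all four sets in (1) have the same sharp threshold.

Section 3 collects the three theorems on which the analysis rests. Section 4 proves the two sides of the threshold. Section 5 specializes them to induced states, and Section 6 discusses the scope of the results.

## 3 Null-space, mesh, and freeness theorems

Let $\mathbb X=(\mathbb{CP}^{d-1})^r$, with invariant probability measure $dx$. We represent its points by unit product vectors $x\in(\mathbb C^d)^{\otimes r}$. Choose $K$ disjoint groups of $r$ parties, where $K$ will be a large constant. Let $P_{i,x}$ act as $xx^*$ on group $i$ and as the identity elsewhere, and let $Q_{i,x}=I-P_{i,x}$. Then $Q_{i,x}$ has rank $\alpha n$, and

$$\int P_{i,x}\,dx=tI. \tag{4}$$

**Theorem 1.** *(Null-space conditions) Let $\rho$ be a state.*

*(a) Suppose that $W$ is Hermitian and $\operatorname{tr}(\rho W)<\theta$. If $u^*Wu\ge\theta$ for every unit vector $u$ that factors across a cut with at least $r$ parties on each side, then $\rho\notin\mathcal T_r$.*

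*(b) Let $R$ be a positive multiple of $\sqrt\rho$, and let $\Pi_{i,x}$ be the orthogonal projection onto the null-space of $Q_{i,x}R$. Then $\rho\in\mathcal S_r$ if there are bounded measurable $Y_{i,x}\succeq0$ with*

$$\frac1K\sum_{i=1}^K\int\Pi_{i,x}Y_{i,x}\Pi_{i,x}\,dx=I. \tag{5}$$

*Proof.* Part (a) follows by linearity. For (b), multiply (5) by $R$ on both sides. Each $R\Pi_{i,x}Y_{i,x}\Pi_{i,x}R$ is positive semidefinite, and its range consists of vectors $x\otimes y$. It therefore lies in the closed convex cone generated by $\mathcal S_r$, and so does $R^2$. □

Part (b) is an instance of the correspondence between decompositions of a state and resolutions of the identity [13].

**Theorem 2.** *([9], in the form used in [22]) Let $S$ be a closed subset of the unit sphere of $\mathbb R^n$, and let $w(S)=E\sup_{u\in S}\mathbf h^Tu$ with $\mathbf h$ standard Gaussian. Suppose that $\Delta=\sqrt m-\frac1{4\sqrt m}-w(S)>0$. Then a uniformly random subspace of codimension $m$ misses $S$ with probability at least $1-3.5e^{-\Delta^2/18}$.*

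Our subspaces are complex and depend on one another. We handle both features with a limiting model from free probability. The standard facts in the next two paragraphs can be found in [17].

Let $L$ be a power of $d$. Let $\mathcal A=\mathbb C^L$, with minimal projections $e_1,\dots,e_L$ of trace $1/L$. Let $\mathcal D$ be the algebra of functions of independent Bernoulli variables $P_1,\dots,P_K$ of mean $t$, with expectation as its trace. Elements of the unital algebraic free product of $\mathcal A$ and $\mathcal D$ will be called *polynomials*. A *reduced word* is a nonempty product of trace-zero letters taken alternately from the two algebras. Every polynomial is a linear combination of $1$ and reduced words.

The free product trace $\tau$ vanishes on reduced words. Put $\langle p,q\rangle=\tau(p^*q)$, with norm $\|\cdot\|_2$. Two reduced words are orthogonal unless they have equal length and start in the same algebra. In that case their inner product is the product of the inner products of their letters. Let $\|p\|$ be the operator norm of left multiplication by $p$. The completion $\mathcal B$ in this norm is a $C^*$-algebra on which $\tau$ is a faithful trace. The conditional expectation $\mathcal E:\mathcal B\to\mathcal A$ is defined by $\tau(z\mathcal E(p))=\tau(zp)$ for $z\in\mathcal A$. It is positive, unital and contractive.

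Now split the columns of $U$ into $L$ consecutive blocks of length $n/L$. Let $E_l$ project onto the span of block $l$. For a polynomial $p$, let $p[x]$ be the matrix obtained by substituting $E_l$ for $e_l$ and $P_{i,x}$ for $P_i$. We use the same symbol for an element of $\mathcal A$ and its matrix.

**Theorem 3.** *(Strong freeness, [6, 16]) Fix $L$, $K$, a polynomial $p$ and $\delta>0$. With overwhelming probability, $\sup_x\|p[x]\|\le\|p\|+\delta$. If $p\ge0$ in $\mathcal B$, then with overwhelming probability $p[x]\succeq-\delta I$ for all $x$.*

*Proof.* Collins and Male [6] prove the following. If the normalized traces and the norms of all polynomials in a deterministic matrix tuple converge, then this remains true after a Haar unitary is adjoined, and the limit is the reduced free product.

Fix $x$. By Haar invariance we may place our two families, before rotation by $U$, on separate tensor factors of fixed dimension. Their joint traces and norms then do not depend on $n$. Hence $\|p[x]\|\to\|p\|$ in probability.

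The function $\|p[x]\|$ is $C(p)$-Lipschitz in $U$ for the Hilbert–Schmidt norm. By concentration on the unitary group [16], it deviates from its mean by a fixed amount with probability exponentially small in $n$. It is also Lipschitz in $x$, uniformly in $n$, so a finite net of $\mathbb X$ gives the first claim. For the second, apply the first to $\|p\|-p$. □

## 4 Probabilistic analysis of the null-space conditions

We verify condition (a) of Theorem 1 below the threshold and condition (b) above it. When only one group of parties is involved, we write $P=P_1$ and $Q=1-P$.

### 4.1 Below the threshold

#### 4.1.1 Upper-bounding the width

Let $B=\sum_lb_le_l$ with all $b_l>0$, and let $\theta>0$. Split vectors $u\in\mathbb R^n$ into $L$ equal blocks $u_l$, and set

$$S=\Big\{u:\ \|u\|=1,\ \ \sum_l\|u_l\|^2/b_l\le\theta\Big\}.$$

Following [22], we pass to block norms and dualize the constraint. For $u\in S$ and $\nu>0$,

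$$\mathbf h^Tu\le\nu\theta+\sum_l\Big(\|\mathbf h_l\|\|u_l\|-\frac{\nu\|u_l\|^2}{b_l}\Big)\le\nu\theta+\frac1{4\nu}\sum_lb_l\|\mathbf h_l\|^2 .$$

Taking expectations and optimizing over $\nu$ gives

$$w(S)\le\sqrt{\theta\,\tau(B)\,n}. \tag{6}$$

Let $\beta\in\{\alpha,t\}$ and $\theta<\beta/\tau(B)$. Let $p_n$ project onto a uniformly random real subspace of codimension $\beta n$. By (6) and Theorem 2, this subspace misses $S$ with probability tending to one. On that event $p_n(B^{-1}-\theta)p_n\succeq0$, where $B$ is read as a diagonal matrix.

Conjugation by a Haar orthogonal matrix gives asymptotic freeness [7]. So the expected spectral distribution of this matrix converges to that of $p(B^{-1}-\theta)p$ in $\mathcal B$, where $p=P$ if $\beta=\alpha$ and $p=Q$ if $\beta=t$. The limit is supported on $[0,\infty)$. Since $\tau$ is faithful, the limiting element is nonnegative. Letting $\theta\uparrow\beta/\tau(B)$ proves the following lemma.

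**Lemma 1.** *For every positive invertible $B\in\mathcal A$,*

$$PB^{-1}P\ge\frac{\alpha}{\tau(B)}P,\qquad QB^{-1}Q\ge\frac{t}{\tau(B)}Q. \tag{7}$$

**Remark.** Bounds of this kind for free compressions are known by other methods, see [5]. We do not claim (7) as new.

#### 4.1.2 From one null-space to all cuts

Assume that $F(\rho)\le\alpha-\epsilon$, and put $R=\sqrt{n\rho}$. Define $\delta$ by $3\delta=\sqrt\alpha-\sqrt{\alpha-\epsilon}$, and choose $L$ with $(\sqrt\Lambda+1)/L\le3\delta$. Let $b_l$ be the least positive multiple of $1/L$ that is at least as large as every eigenvalue of $R$ in block $l$. Only finitely many $B\in\mathcal A$ arise in this way.

Because the eigenvalues are sorted, their oscillations over the blocks sum to at most $\sqrt\Lambda$. Also, $B$ commutes with $R$ and $B\succeq R$. Therefore

$$\tau(B)\le\sqrt{F(\rho)}+\frac{\sqrt\Lambda+1}L\le\sqrt\alpha,\qquad \operatorname{tr}(\rho B^{-1})\le\frac{\operatorname{tr}R}{n}\le\sqrt\alpha-3\delta. \tag{8}$$

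Lemma 1 gives $P(B^{-1}-\sqrt\alpha)P\ge0$. By Theorem 3, with overwhelming probability

$$u^*B^{-1}u\ge\sqrt\alpha-\delta \tag{9}$$

for all unit $u$ in the range of $P_{1,x}$. By Haar invariance, the same probability bound holds for any deterministic subspace of dimension at most $tn$.

For each set $J$ of parties with $r\le|J|\le k/2$, take a $1/n$-net of the unit sphere of $(\mathbb C^d)^{\otimes J}$. Each net point $x$ gives a subspace $x\otimes(\mathbb C^d)^{\otimes J^c}$ of dimension at most $tn$. Since $d^{|J|}\le\sqrt n$, at most $2^k(3n)^{2\sqrt n}=e^{o(n)}$ subspaces are needed. Thus (9) holds on all of them with overwhelming probability.

Since $\|B^{-1}\|\le L$, replacing a net point by a unit vector within distance $1/n$ changes the left side of (9) by at most $2L/n\le\delta$. We have arrived at the first half of the result.

**Theorem 4.** *(Entangled side) Let $\rho$ be as in (2), let $\epsilon>0$, and assume that*

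$$F(\rho)\le1-d^{-r}-\epsilon .$$

*Then $\rho\notin\mathcal T_r$ with overwhelming probability. The constants depend only on $d,r,\Lambda,\epsilon$.*

*Proof.* By (8) and the net argument, Theorem 1(a) applies with $W=B^{-1}$ and $\theta=\sqrt\alpha-2\delta$. □

### 4.2 Above the threshold

We must now solve (5) exactly. Approximating $\rho$ would not suffice, because $\rho$ may be singular or nearly so. We first show that a small operator-norm error in (5) can be corrected. We then solve (5) in conditional expectation, and turn this into an operator-norm approximation by averaging over the $K$ groups.

#### 4.2.1 Correcting a small error

This step is deterministic and concerns one group, so we drop the index $i$. Let $R$ be Hermitian on $(\mathbb C^d)^{\otimes r}\otimes\mathbb C^N$, and assume for some $0<\eta\le1$ that

$$\|R\|\le\Gamma,\qquad Q_xR^2Q_x\succeq\eta Q_x\quad\text{for all }x\in\mathbb X. \tag{10}$$

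Put $G_x=Q_xR^2Q_x+P_x\succeq\eta I$ and $V_x=RQ_xG_x^{-1}$. Since $G_x$ commutes with $Q_x$,

$$V_x=V_xQ_x,\qquad Q_xRV_x=Q_x,\qquad \Pi_x=I-V_xR. \tag{11}$$

**Lemma 2.** *There is a constant $C_0=C_0(d,r,\eta,\Gamma)$, independent of $N$, with the following property. Under (10), every Hermitian $Z$ can be written as $\int\Pi_xZ_x\Pi_x\,dx$ with measurable Hermitian $Z_x$ satisfying $\|Z_x\|\le C_0\|Z\|$.*

*Proof.* The integrals with $\|Z_x\|\le1$ form a convex set. Its support function at a Hermitian $W$ is $\int\|\Pi_xW\Pi_x\|_1dx$, where $\|\cdot\|_1$ is the trace norm. A convex set in finite dimension contains the interior of its closure. It therefore suffices to prove

$$\|W\|_1\le C\int\|\Pi_xW\Pi_x\|_1\,dx \tag{12}$$

with $C=C(d,r,\eta,\Gamma)$, and to take $C_0=2C$.

*Step 1: passing to a limit.* Suppose that no such $C$ exists. Then there are $R_j$ satisfying (10) and Hermitian $W_j$ with $\|W_j\|_1=1$ for which the integral tends to zero. By (11), the integrands are Lipschitz in $x$ uniformly in $j$. Hence they tend to zero for every $x$.

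Let $\mathfrak A$ be the $C^*$-algebra of matrix sequences of these sizes that are bounded in operator norm. Let $\mathfrak X$ be the Banach space of sequences bounded in trace norm, modulo those tending to zero in trace norm. The algebra $\mathfrak A$ acts boundedly on both sides of $\mathfrak X$. Regard $R=(R_j)$ as an element of $\mathfrak A$ and $W=(W_j)$ as an element of $\mathfrak X$. Then (11) holds in $\mathfrak A$, the map $x\mapsto\Pi_x$ is real-analytic, and

$$W=W^*\ne0,\qquad \Pi_xW\Pi_x=0\quad\text{for all }x. \tag{13}$$

*Step 2: holomorphic projections.* Fix $o\in\mathbb X$. For $x$ near $o$, let $N_x=I-xo^*/(o^*x)$, acting on the first tensor factor. It depends holomorphically on $x\in\mathbb X$, and

$$N_o=Q_o,\qquad N_x=Q_oN_x=N_xQ_x,\qquad Q_x=Q_xN_x .$$

The element $N_xRV_o$ lies in $Q_o\mathfrak AQ_o$ and equals $Q_o$ at $x=o$. So the functions

$$H_x=V_o(N_xRV_o+P_o)^{-1}N_x,\qquad S_x=I-H_xR$$

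are defined and holomorphic near $o$. We have $N_xRH_x=N_x$, which gives $Q_xRS_x=0$. We also have $H_x=H_xQ_x$ and $Q_xR\Pi_x=0$. Consequently

$$\Pi_xS_x=S_x,\qquad S_x\Pi_x=\Pi_x. \tag{14}$$

*Step 3: polarization.* By (13) and (14), $S_x^*WS_x=0$ near $o$. The function $S_x^*WS_y$ is antiholomorphic in $x$ and holomorphic in $y$. Since it vanishes on the diagonal, all its Taylor coefficients at $(o,o)$ vanish. Multiplying by $\Pi_x$ on the left and $\Pi_y$ on the right gives $\Pi_xW\Pi_y=0$ near $(o,o)$. By real analyticity and connectedness,

$$\Pi_xW\Pi_y=0\quad\text{for all }x,y\in\mathbb X. \tag{15}$$

*Step 4: Liouville's theorem.* We claim that if $T\in\mathfrak X$ satisfies $T\Pi_y=0$ for all $y$, then $T=0$. Near any $o$, (14) gives $TS_y=0$, that is, $T=TH_yQ_yR$. Multiplying by $V_y$ and using (11) gives $TV_y=TH_y$.

Thus $y\mapsto TV_y$ is holomorphic on the compact connected manifold $\mathbb X$, and so it is a constant $T_0$. Since $V_yP_y=0$, we have $T_0P_y=0$ for all $y$. Then (4) gives $T_0=0$, and $T=T(I-\Pi_y)=T_0R=0$. This proves the claim.

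The claim and (15) give $\Pi_xW=0$ for all $x$. Taking adjoints and applying the claim again gives $W=0$, contradicting (13). □

#### 4.2.2 Solving the equation in conditional expectation

Fix $R\in\mathcal A$ with

$$R\ge0,\qquad \tau(R)^2>\alpha\,\tau(R^2). \tag{16}$$

Split every block into $d$ equal blocks, and enlarge $\mathcal A$ accordingly. This does not change the matrix $R$. Let $\sigma\in\mathcal A$ take the values $1,\dots,d$ on the pieces of each old block, so that $\tau(Re^{2\pi\mathrm i\sigma/d})=0$. We work in $\mathcal B$, in three steps.

*Step 1: conditioning.* By Cauchy–Schwarz and (16), the support of $R$ has trace greater than $\alpha$. Hence $B=(1+R^2/\lambda)^{-1}$ has $\tau(B)<t$ for small $\lambda>0$. The second inequality in (7) gives $QR^2Q\ge\lambda(t/\tau(B)-1)Q$. So, for some $0<\eta\le1$,

$$QR^2Q\ge2\eta Q. \tag{17}$$

We can now define $G$, $V$ and the projection $\Pi=1-VQR$ in $\mathcal B$ as in (11).

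*Step 2: tuning a phase.* Choose $0<\kappa\le1/4$ with $(1-\kappa)\tau(R)^2>\alpha\tau(R^2)$. For real $\varphi$ set

$$h=(1-\kappa\,\mathcal E(\Pi))^{1/2}e^{\mathrm i\varphi\sigma}\in\mathcal A .$$

Then $1-\kappa\le hh^*\le1$. At $\varphi=0$,

$$|\tau(Rh)|^2\ge(1-\kappa)\tau(R)^2>\alpha\|Rh\|_2^2 .$$

At $\varphi=2\pi/d$, since $\alpha\ge1/2$,

$$|\tau(Rh)|^2\le\kappa^2\tau(R)^2<\alpha(1-\kappa)\tau(R^2)\le\alpha\|Rh\|_2^2 .$$

By continuity we can fix $\varphi$ so that $\mu=\tau(Rh)$ satisfies $|\mu|^2=\alpha\|Rh\|_2^2>0$.

*Step 3: an approximate null vector.* Put

$$a=Rh/\mu-1,\qquad b=P/t-1 .$$

Both have trace zero, $\|a\|_2^2=t/\alpha$, and $\|b\|_2^2=\alpha/t$. The reduced words $(ba)^j$, $j\ge1$, are therefore orthonormal. (The normalization $\|a\|_2\|b\|_2=1$ is suggested by the spectral radius formula of [11].) Let

$$y=\frac1{\sqrt m}\sum_{j=1}^m(ba)^j,\qquad v=hy .$$

Then $\|y\|_2=1$ and $\|y-bay\|_2=\sqrt{2/m}$. Since $Qb=-Q$,

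$$QRv=\mu Q(1+a)y=\mu Q(y-bay).$$

It follows that

$$\|v-\Pi v\|_2=\|VQRv\|_2\le|\mu|\,\|V\|\sqrt{2/m}. \tag{18}$$

If $z\in\mathcal A$ has trace zero, then $zy$ is a sum of reduced words starting in $\mathcal A$, so $\langle y,zy\rangle=0$. Thus $\langle y,zy\rangle=\tau(z)$ for every $z\in\mathcal A$. Applying this to $h^*zh$ gives

$$\mathcal E(vv^*)=hh^*=1-\kappa\,\mathcal E(\Pi). \tag{19}$$

**Lemma 3.** *Assume (16), and let $\eta$ and $\kappa$ be as above. For every $\delta>0$ there is a polynomial $v$ in $\mathcal A$ and $P$ such that $Y=vv^*+\kappa$ satisfies $\|\mathcal E(\Pi Y\Pi)-1\|\le\delta$.*

*Proof.* Since $\|v\|_2\le1$, every $z\in\mathcal A$ satisfies

$$|\tau(z\Pi vv^*\Pi)-\tau(zvv^*)|\le2\|z\|\,\|v-\Pi v\|_2 .$$

Taking $z=e_l$ gives $\|\mathcal E(\Pi vv^*\Pi)-\mathcal E(vv^*)\|\le2L\|v-\Pi v\|_2$. Now use (18) and (19) with $m$ large. □

#### 4.2.3 Averaging over the parties

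We keep $R$, $\eta$ and $\kappa$ from the previous subsection. Take $C_0$ from Lemma 2 with $\Gamma=\|R\|$, set $\delta=\kappa/(5C_0)$, and take $Y$ from Lemma 3.

In the formula for $\Pi$, replace $G^{-1}$ by a real polynomial in $G$ that approximates the reciprocal function on $[\eta,1+\|R\|^2]$. The norm of $Y$ has a common bound in $\mathcal B$ and in all the matrix models. A good enough approximation therefore gives a polynomial $M$ with

$$\|M-\Pi Y\Pi\|\le\delta, \tag{20}$$

both in $\mathcal B$ and in every matrix model satisfying (10). In particular $\|\mathcal E(M)-1\|\le2\delta$. Nothing chosen so far depends on $K$.

Expanding in reduced words, write

$$M=\mathcal E(M)+M'+M''.$$

Here $M'$ collects the words with exactly one letter $b$, and $M''$ those with at least two. A subscript $i$ will mean that $P$ is replaced by $P_i$. By (4),

$$\int M_i'[x]\,dx=0. \tag{21}$$

For $M''$ we use Powers' averaging argument [19]. The element $M''$ is a finite sum of terms $zwz'$. Here $z,z'\in\mathcal A$, and $w$ is a reduced word that begins and ends with $b$ and has at least two such letters.

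The products $b_J=\prod_{j\in J}b_j$, $J\ne\emptyset$, form an orthogonal basis of the trace-zero part of $\mathcal D$. Choose such a basis for $\mathcal A$ too. Reduced words in these letters, together with $1$, form an orthogonal basis of $L^2(\mathcal B,\tau)$. Let $T_i$ project onto the span of the basis words whose first letter is $b_i$. The projections $T_i$ are mutually orthogonal.

Let $\xi$ be a basis element outside the range of $T_i$. Since $\tau(b_ib_J)=0$ for $J\ne\{i\}$, the product $b_i\xi$ is a reduced word starting in $\mathcal D$. No further reduction occurs in $w_i\xi$, so its first letter is $b_i$. Hence $(1-T_i)w_i(1-T_i)=0$, and

$$\Big\|\sum_iw_i\Big\|\le\Big\|\sum_iT_iw_i\Big\|+\Big\|\sum_i(1-T_i)w_iT_i\Big\|\le2\sqrt K\max_i\|w_i\|.$$

The last maximum is at most the product of the norms of the letters of $w$. We can therefore fix $K$ so large that

$$\Big\|\frac1K\sum_iM_i''\Big\|\le\delta. \tag{22}$$

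**Lemma 4.** *Let $R\in\mathcal A$ satisfy (16). With overwhelming probability, the state $R^2/\operatorname{tr}R^2$ belongs to $\mathcal S_r$.*

*Proof.* By Theorem 3, (17) and (22), the following hold with overwhelming probability for all $i\le K$ and all $x$:

$$Q_{i,x}R^2Q_{i,x}\succeq\eta Q_{i,x},\qquad \Big\|\frac1K\sum_iM_i''[x]\Big\|\le2\delta .$$

On this event, (20), (21) and $\|\mathcal E(M)-1\|\le2\delta$ show that

$$Z=I-\frac1K\sum_i\int\Pi_{i,x}Y_i[x]\Pi_{i,x}\,dx$$

has norm at most $5\delta$. For each $i$, Lemma 2 gives $Z=\int\Pi_{i,x}Z_{i,x}\Pi_{i,x}\,dx$ with $\|Z_{i,x}\|\le5C_0\delta=\kappa$. Since $Y_i[x]\succeq\kappa I$, the matrices $Y_{i,x}=Y_i[x]+Z_{i,x}$ are positive semidefinite. They solve (5), so Theorem 1(b) applies. □

#### 4.2.4 General spectra

Let $\rho$ be as in (2), with $F(\rho)\ge\alpha+\epsilon$. Divide the vector $A=(n\lambda_1,\dots,n\lambda_n)$ into $L$ equal blocks. Define $\hat A\in\mathcal A$ to be $3\Lambda$ on the first block. On each other block, let it be the minimum of $A$ on that block, rounded down to a multiple of $1/L$. For fixed $L$, only finitely many $\hat A$ arise.

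Lowering the entries outside the first block reduces the mean by at most $(\Lambda+1)/L\le2\Lambda/L$. Raising the first block adds between $2\Lambda/L$ and $3\Lambda/L$. Using also $\sqrt x-\sqrt y\le\sqrt{(x-y)_+}$ and Jensen's inequality, we get

$$1\le\tau(\hat A)\le1+\frac{3\Lambda}L,\qquad \tau(\hat A^{1/2})\ge\sqrt{\alpha+\epsilon}-\sqrt{\frac{2\Lambda}L}. \tag{23}$$

Fix $L$ so large that (23) forces both $\tau(\hat A)\le3$ and condition (16) for $R=\hat A^{1/2}$.

Viewed in $\mathbb R^n$, the vector $\hat A/\tau(\hat A)$ has the same sum as $A$. It is at least $A$ on the first block and at most $A$ elsewhere. It therefore majorizes $A$. By Rado's theorem [20] (see also [15]) and Carathéodory's theorem, $A$ is a convex combination of at most $n$ permutations of this vector. This gives the second half of the result.

**Theorem 5.** *(Separable side) Let $\rho$ be as in (2), let $\epsilon>0$, and assume that*

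$$F(\rho)\ge1-d^{-r}+\epsilon .$$

*Then $\rho\in\mathcal S_r$ with overwhelming probability. The constants depend only on $d,r,\Lambda,\epsilon$.*

*Proof.* The convex combination above is deterministic. Conjugating it by $U$ writes $\rho$ as a mixture of at most $n$ states. By Haar invariance, each has the distribution treated in Lemma 4, with $R=\hat A^{1/2}$. A union bound and the convexity of $\mathcal S_r$ finish the proof. □

## 5 Random induced states

### 5.1 The exact thresholds

An induced state has the form $XX^*/\operatorname{tr}XX^*$, where $X$ is an $n\times s$ standard complex Gaussian matrix [25]. Its law is unitarily invariant, so Theorems 4 and 5 can be applied conditionally on its spectrum.

Let $s/n\to c\in(0,\infty)$. By the Marchenko–Pastur law and the convergence of the largest eigenvalue [3], we have $n\|\rho\|\to(1+c^{-1/2})^2$ and $F(\rho)\to f(c)$ in probability. Here

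$$f(c)=\begin{cases}c\,g(c)^2,&c\le1,\\ g(1/c)^2,&c\ge1,\end{cases}$$

and $g$ is the moment of order $1/2$ of the Marchenko–Pastur law:

$$g(y)=\frac2\pi\int_0^\pi\frac{\sin^2\vartheta\,d\vartheta}{\sqrt{1+y+2\sqrt y\cos\vartheta}}={}_2F_1\!\left(-\tfrac12,\tfrac12;2;y\right)=1-\frac y8-\frac{y^2}{64}-\cdots. \tag{24}$$

All coefficients after the first are negative. Gauss's summation formula gives $g(1)=8/(3\pi)$ and $g'(1)=-2/(3\pi)$. Hence $g$ is decreasing, and $g(c)+2cg'(c)\ge4/(3\pi)$ on $(0,1]$. So $f$ increases continuously and strictly from $0$ to $1$.

**Corollary 1.** *(Induced threshold) Let $c_{d,r}$ be the unique solution of $f(c)=1-d^{-r}$, and let $s/n\to c\in(0,\infty)$. With probability tending to one, the induced state has depth greater than $k-r$ if $c<c_{d,r}$, and is $(r+1)$-separable if $c>c_{d,r}$. In particular, the threshold for GME is $s\sim c_{d,1}d^k$.*

*Proof.* Combine Theorems 4 and 5 with (1) and the monotonicity of $f$. □

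Summing (24) gives the following approximate values.

| $d^r$ | 2 | 3 | 4 | large |
|---|---|---|---|---|
| $c_{d,r}$ | 0.592 | 0.875 | 1.096 | $\sim d^r/4$ |

### 5.2 Uniformly random states

**Corollary 2.** *(Volume) As $k\to\infty$, the fraction of the Hilbert–Schmidt volume of all states on $(\mathbb C^d)^{\otimes k}$ occupied by biseparable states tends to $1$ for $d=2,3$, and to $0$ for $d\ge4$. For $d=2,3$, the fraction with depth exactly $k-1$ tends to $1$.*

*Proof.* Here $s=n$, and $f(1)=64/(9\pi^2)=0.7205\ldots$ lies strictly between $2/3$ and $3/4$. Apply Corollary 1 with $r=1$ and $r=2$. □

### 5.3 Subsystems of a random pure state

**Corollary 3.** *(Depth of a marginal) Fix an integer $j$. Take a uniformly random pure state of $2k+j$ parties of dimension $d$, and let $\rho$ be its marginal on $k$ given parties. With probability tending to one as $k\to\infty$, the entanglement depth of $\rho$ equals*

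$$\begin{cases}k,&j<0,\\ k-j-1,&j\ge0,\ d\in\{2,3\},\\ k-j,&j\ge0,\ d\ge4.\end{cases}$$

*Proof.* Here $c=d^j$. If $j<0$, then $f(c)<c\le1-1/d$, and Corollary 1 gives GME.

If $j\ge0$, put $y=d^{-j}$. The signs of the coefficients in (24) give

$$1-(1-g(1))y\le g(y)<1-\frac y8-\frac{y^2}{64}.$$

Since $2(1-g(1))<1/3$, it follows that $y/4<1-f(c)<y/3$. Thus $1/(1-f(c))$ lies strictly between $3d^j$ and $4d^j$. This open interval contains no power of $d$. The largest $r\ge0$ with $f(c)>1-d^{-r}$ is therefore $j+1$ for $d\le3$ and $j$ for $d\ge4$. Corollary 1 and (1) give the stated depth. □

## 6 Discussion

We determined the threshold for genuine multipartite entanglement, and for every fixed deficit in entanglement depth, when the number of parties grows and their dimension is fixed. One spectral quantity decides the outcome. For qubits, the threshold is reached when the Rényi entropy of order $1/2$ equals $k-1$ bits.

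The two halves of the proof also show what happens on each side. Below the threshold, entanglement is detected by a rounded version of $\rho^{-1/2}$, so the witness supplied by the width bound (6) is asymptotically optimal. Above the threshold, a bounded number of cuts suffices for an exact decomposition. Mixing different cuts is essential: for qubits, biseparability begins at $s\approx0.592n$, while a fixed one-qubit cut remains entangled at least until $s\approx3.73n$ [4].

The results are asymptotic. The constant in Lemma 2 comes from an argument by contradiction, so we do not say how many qubits are needed before most states are biseparable. We also make no claim about the critical window, about $d$ or $r$ growing with $k$, or about spectra with $n\|\rho\|$ unbounded. A quantitative form of Lemma 2 would be a natural first step toward these cases.

## References

[1] G. Aubrun and S. Szarek. Tensor products of convex sets and the volume of separable states on N qudits. *Phys. Rev. A* 73, 2006.

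[2] G. Aubrun, S. Szarek, and D. Ye. Entanglement thresholds for random induced states. *Comm. Pure Appl. Math.* 67, 2014. arXiv:1106.2264.

[3] Z. Bai and J. Silverstein. *Spectral Analysis of Large Dimensional Random Matrices*. Springer, 2010.

[4] T. Banica and I. Nechita. Asymptotic eigenvalue distributions of block-transposed Wishart matrices. *J. Theoret. Probab.* 26, 2013.

[5] S. Belinschi, B. Collins, and I. Nechita. Eigenvectors and eigenvalues in a random subspace of a tensor product. *Invent. Math.* 190, 2012.

[6] B. Collins and C. Male. The strong asymptotic freeness of Haar and deterministic matrices. *Ann. Sci. Éc. Norm. Supér.* 47, 2014.

[7] B. Collins and P. Śniady. Integration with respect to the Haar measure on unitary, orthogonal and symplectic group. *Comm. Math. Phys.* 264, 2006.

[8] M. Demianowicz and R. Augusiak. From unextendible product bases to genuinely entangled subspaces. *Phys. Rev. A* 98, 2018.

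[9] Y. Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\mathbb R^n$. *Lecture Notes in Math.* 1317, 1988.

[10] O. Gühne and G. Tóth. Entanglement detection. *Phys. Rep.* 474, 2009.

[11] U. Haagerup and F. Larsen. Brown's spectral distribution measure for R-diagonal elements in finite von Neumann algebras. *J. Funct. Anal.* 176, 2000.

[12] P. Hayden, D. Leung, and A. Winter. Aspects of generic entanglement. *Comm. Math. Phys.* 265, 2006.

[13] L. Hughston, R. Jozsa, and W. Wootters. A complete classification of quantum ensembles having a given density matrix. *Phys. Lett. A* 183, 1993.

[14] C. Lancien, O. Gühne, R. Sengupta, and M. Huber. Relaxations of separability in multipartite systems: Semidefinite programs, witnesses and volumes. *J. Phys. A* 48, 2015. arXiv:1504.01029.

[15] A. Marshall and I. Olkin. *Inequalities: Theory of Majorization and Its Applications*. Academic Press, 1979.

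[16] E. Meckes and M. Meckes. Spectral measures of powers of random matrices. *Electron. Commun. Probab.* 18, 2013.

[17] A. Nica and R. Speicher. *Lectures on the Combinatorics of Free Probability*. Cambridge University Press, 2006.

[18] K. R. Parthasarathy. On the maximal dimension of a completely entangled subspace for finite level quantum systems. *Proc. Indian Acad. Sci. Math. Sci.* 114, 2004.

[19] R. Powers. Simplicity of the $C^*$-algebra associated with the free group on two generators. *Duke Math. J.* 42, 1975.

[20] R. Rado. An inequality. *J. London Math. Soc.* 27, 1952.

[21] M. Rudelson and R. Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. *Comm. Pure Appl. Math.* 61, 2008.

[22] M. Stojnic. Block-length dependent thresholds in block-sparse compressed sensing. arXiv preprint, July 2009.

[23] S. Szarek. The volume of separable states is super-doubly-exponentially small. arXiv:quant-ph/0310061.

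[24] K. Życzkowski, P. Horodecki, A. Sanpera, and M. Lewenstein. Volume of the set of separable states. *Phys. Rev. A* 58, 1998.

[25] K. Życzkowski and H.-J. Sommers. Induced measures in the space of mixed quantum states. *J. Phys. A* 34, 2001.
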